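\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assu}[thm]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ca}{\mathcal}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\begin{document}

\title[Superposition for jumping SDE\MakeLowercase{s}]
{A short proof of the superposition principle for jumping
SDE\MakeLowercase{s} with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a jumping SDE with measurable coefficients of linear growth.
Fournier and Xu showed that each weak solution of its Fokker-Planck equation,
starting with a finite first moment, is the flow of marginals of a weak solution
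of the SDE. We give a short direct proof, which needs no moment.
The process is a limit of Euler schemes whose coefficients are evaluated at a
random point near the current position. No uniqueness theorem, no regularized
SDE and no martingale problem is used.
\end{abstract}
\maketitle

\section{Introduction}

Let $T>0$ and let $(E,\ca E,\mu)$ be a $\sigma$-finite measure space.
This note concerns the equation in $\R^d$
\begin{equation}\label{SDE}
X_t=X_0+\int_0^t b(s,X_s)\,ds+\int_0^t\sigma(s,X_s)\,dB_s
+\int_0^t\!\int_E h(s,z,X_{s-})\,N(ds,dz),\quad t\in[0,T],
\end{equation}
driven by a $d$-dimensional Brownian motion $B$ and a Poisson measure $N$ with
intensity $ds\,\mu(dz)$. With $a=\sigma\sigma^*$, its generator is
\[
\ca A\varphi(t,x)=b(t,x)\cdot\nabla\varphi(x)
+\frac12\sum_{i,j=1}^d a_{ij}(t,x)\partial_{ij}\varphi(x)
+\int_E[\varphi(x+h(t,z,x))-\varphi(x)]\,\mu(dz),
\]
and its Fokker-Planck equation is the non-local PDE
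\begin{equation}\label{PDE}
\partial_t f_t=\ca A^* f_t .
\end{equation}

\subsection{Main result}
The following condition is in force throughout.

\begin{assu}\label{A}
The coefficients $b:[0,T]\times\R^d\to\R^d$,
$\sigma:[0,T]\times\R^d\to\R^{d\times d}$ and
$h:[0,T]\times E\times\R^d\to\R^d$ are measurable and satisfy,
for some $C$ and every $(t,x)$,
\[
|b(t,x)|+|\sigma(t,x)|+\int_E|h(t,z,x)|\,\mu(dz)\le C(1+|x|).
\]
\end{assu}

\begin{defi}
By a weak solution to \eqref{PDE}, we mean a measurable family
$(f_t)_{t\in[0,T]}$ of probability measures on $\R^d$ such that,
whenever $\varphi\in C^2_c(\R^d)$ and $t\in[0,T]$,
\begin{equation}\label{weak}
\int\varphi\,df_t=\int\varphi\,df_0+\int_0^t\!\int\ca A\varphi(s,x)\,f_s(dx)\,ds.
\end{equation}
\end{defi}

\begin{rem}\label{cont}
Lemma \ref{step}-(i) below shows that $\ca A\varphi$ is bounded for
$\varphi\in C^2_c(\R^d)$. Hence \eqref{weak} is meaningful and
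$t\mapsto\int\varphi\,df_t$ is Lipschitz. As the $f_t$ are probability measures,
$t\mapsto f_t$ is weakly continuous, so that $\{f_t,\,t\in[0,T]\}$ is tight.
\end{rem}

We prove the following statement. It is the main theorem of Fournier and Xu
\cite{FX}, who assume in addition that $\int|x|f_0(dx)<\infty$ and that $\sigma$
is symmetric and nonnegative.

\begin{thm}\label{main}
Under Assumption \ref{A}, let $(f_t)_{t\in[0,T]}$ be a weak solution to
\eqref{PDE}. Then some filtered probability space
$(\Omega,\ca F,(\ca F_t)_{t\in[0,T]},\PP)$ carries an $(\ca F_t)$-Brownian motion
$B$, an $(\ca F_t)$-Poisson measure $N$ with intensity $dt\,\mu(dz)$, independent
of $B$, and a c\`adl\`ag adapted solution $X$ to \eqref{SDE} with
$\ca L(X_t)=f_t$ for every $t\in[0,T]$.
\end{thm}

\subsection{Motivation}
Such results are called superposition principles. See Ambrosio, Gigli and Savar\'e
\cite[Chapter 8]{AGS} for ODEs, and Figalli \cite{F}, Trevisan \cite{T} and
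Bogachev, R\"ockner and Shaposhnikov \cite{BRS} for diffusions. With jumps, the
closest works are \cite{FX} and the paper of R\"ockner, Xie and Zhang \cite{RXZ},
which covers jumps of infinite variation and already dispenses with moments.
Our contribution is thus the proof rather than the statement.

Both \cite{FX} and \cite{RXZ} mollify $f_t$, find the PDE solved by the result,
check that its coefficients are regular, and show that the corresponding SDE or
martingale problem is well-posed. To identify the marginals of that process, they
need uniqueness for the regularized PDE. They take it from Horowitz and Karandikar
\cite[Theorem B1]{HK}, a descendant of Echeverr\'ia's theorem \cite{Ec}, see also
\cite[Section 4.9]{EK}. The limit solves a martingale problem, and a representation
theorem \cite{J} is then needed to recover $B$ and $N$. Kurtz \cite{K1,K2} relates
forward equations, martingale problems and SDEs by a more abstract route, which
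also rests on extensions of Echeverr\'ia's theorem.

We need no regularized coefficients, no well-posedness or uniqueness result,
nothing of Echeverr\'ia's type and no representation theorem. Besides basic
stochastic calculus, we use only two standard compactness criteria, recalled in
Subsection \ref{conv}.

\subsection{Strategy of the proof and plan of the paper}
Equation \eqref{weak} says that, for a.e.\ $t$, an Euler step of length $\delta$
sends $f_t$ to $f_{t+\delta}$ up to $o(\delta)$, in a weak sense. Weak errors
cannot be propagated when the coefficients are rough. Errors in total variation
can, because every Markov kernel is a contraction for this distance.

I. In Section \ref{sec:reg}, we observe that after convolution with a smooth
density $\phi$, the error is $o(\delta)$ in total variation, locally in space and
on average in time.

II. In Section \ref{sec:euler}, we realize the convolved step as a Markov kernel.
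We regard the position $Y$ as $\xi+\zeta$, with $\xi\sim f_t$ and $\zeta\sim\phi$
independent. We draw $\xi$ given $Y$, and add to $Y$ the Euler increment computed
at $\xi$, so that $\zeta$ is simply carried along. The errors add up to $o(1)$.

III. In Section \ref{sec:conc}, we pass to the limit directly in the SDE. The laws
of the points where the coefficients are evaluated converge in total variation,
and this makes up for the lack of continuity.

Several ingredients are borrowed. The law of $\xi$ given $Y$ is the kernel against
which the coefficients are averaged in \cite{AGS,F,FX}, and the regularized SDE of
\cite{FX} draws its jumps from it. The approximation of the coefficients in
$L^1(f_t(dx)dt)$ is as in \cite{F,FX}, and the treatment of large $x$ in Lemma
\ref{step}-(i) is adapted from \cite{FX}. Chains with prescribed marginals are
built by conditioning in \cite{Ec,EK} and, from a given It\^o process, by Brunick
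and Shreve \cite{BS}. Randomizing the time in an Euler scheme is a known device,
see e.g.\ \cite{BJ}. Taking weak limits while keeping the noise fixed is the
method of Jacod and M\'emin \cite{JM}. To our knowledge, what is new is the
combination of I and II.

\subsection{Convention}\label{conv}
Constants $C$ depend only on $d$, $T$ and the constant of Assumption \ref{A};
any further dependence appears as a subscript. Matrices have the Euclidean norm,
and $d_{TV}(\nu,\nu')=\sup\int\Phi\,d(\nu-\nu')$, the supremum being over
measurable $\Phi$ with values in $[0,1]$.

We handle the three coefficients at once. Let $V$ be the space of triples
$v=(v^b,v^\sigma,v^h)$ made of a vector, a matrix and a $\mu$-integrable map
$E\to\R^d$, with $|v|=|v^b|+|v^\sigma|+\int_E|v^h|\,d\mu$.
For $\theta=(t,x)\in\Theta:=[0,T]\times\R^d$ and $R>0$, we put
\[
c(\theta)=(b(t,x),\sigma(t,x),h(t,\cdot,x))\in V,\qquad
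c_R(\theta)=c(\theta)\ind_{\{|x|\le R+1\}},
\]
so that $|c_R|\le C_R$. For a locally bounded predictable $V$-valued process $H$
(with $H^h$ jointly measurable in $z$), let
\[
I_t(H)=\int_0^tH^b_s\,ds+\int_0^tH^\sigma_s\,dB_s
+\int_0^t\!\int_EH^h_s(z)\,N(ds,dz).
\]
Then \eqref{SDE} reads $X_t=X_0+I_t(H)$ with $H_s=c(s,X_{s-})$.
By Doob's inequality,
\begin{equation}\label{doob}
\E\Big[\sup_{[0,T]}|I_t(H)|\Big]\le\|H\|:=
\E\int_0^T|H_s|\,ds+2\Big(\E\int_0^T|H_s^\sigma|^2ds\Big)^{1/2}.
\end{equation}

Here are the two criteria we use.

(A) \emph{Aldous' criterion} \cite{Al}. A sequence of c\`adl\`ag adapted processes
$Y^n$ is tight in $\mathbb D([0,T],\R^d)$ if the variables $\sup_{[0,T]}|Y^n_t|$
are tight and if $\E[1\wedge|Y^n_{S'}-Y^n_S|]\to0$ as $r\to0$, uniformly in $n$
and in the stopping times $S\le S'\le(S+r)\wedge T$.

(P) \emph{Prokhorov's theorem for stable convergence} \cite{JM},
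\cite[Chapter 3]{HL}. Let $Y^n$ be a tight sequence of random variables with
values in a Polish space, all defined on one probability space $\Omega$. There is
a random variable $X$ on an extension of $\Omega$ and a subsequence along which,
for every random vector $U$ on $\Omega$, $(U,Y^n)$ converges in law to $(U,X)$.

From now on, the weak solution $(f_t)_{t\in[0,T]}$ is fixed. We work on a space
$\Omega$ carrying $B$, $N$ and a sequence of uniform random variables, all
independent. We denote by $\ca G_t$ the $\sigma$-field generated by all the uniform
variables and by $B$ and $N$ up to time $t$.

\section{Regularization}\label{sec:reg}

We first study one Euler step. For $\theta=(t,x)\in\Theta$, let
$Z^\theta_s=I_s(c(\theta))$ be the L\'evy process with coefficients frozen at
$\theta$. For $\delta\in(0,T]$, set
$\ca A^\delta\varphi(\theta)=\delta^{-1}(\E[\varphi(x+Z^\theta_\delta)]-\varphi(x))$.

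\begin{lem}\label{step}
(i) If $\varphi\in C^2_c(\R^d)$ is supported in $\{|x|\le M\}$, with $M\ge1$, then
$|\ca A^\delta\varphi|\le C_M\|\varphi\|_{C^2}$ on $\Theta$, and
$\ca A^\delta\varphi\to\ca A\varphi$ pointwise as $\delta\to0$.

(ii) Let $w(y)=(1+|y|^2)^{1/2}$. If $\theta=(t,x)$ and $|x-y|\le1$, then
$\E[w(y+Z^\theta_\delta)]\le(1+C\delta)w(y)$.
\end{lem}

\begin{proof}
Write $Z^\theta_\delta=Z'+Z''$, where $Z''=\sigma(\theta)B_\delta$ is centered.
Assumption \ref{A} gives
\[
\E|Z'|\le C\delta(1+|x|)\quad\text{and}\quad \E[|Z''|^2]\le C\delta(1+|x|)^2.
\]
(i) By It\^o's formula,
$\ca A^\delta\varphi(\theta)=\delta^{-1}\int_0^\delta\E[G(x+Z^\theta_s)]\,ds$, where
\[
G(y)=b(\theta)\cdot\nabla\varphi(y)
+\frac12\sum_{i,j}a_{ij}(\theta)\partial_{ij}\varphi(y)
+\int_E[\varphi(y+h(t,z,x))-\varphi(y)]\,\mu(dz)
\]
is continuous and bounded by $C(1+|x|)^2\|\varphi\|_{C^2}$. This yields the
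convergence to $G(x)=\ca A\varphi(\theta)$, and the bound when $|x|\le2M$.
When $|x|>2M$, we have $\varphi(x)=0$ and
\[
\PP(\varphi(x+Z^\theta_\delta)\ne0)\le\PP(|Z^\theta_\delta|\ge|x|/2)
\le\frac{4\,\E|Z'|}{|x|}+\frac{16\,\E[|Z''|^2]}{|x|^2}\le C\delta .
\]
(ii) Since $w$ is $1$-Lipschitz and $1+|x|\le3w(y)$, Jensen's inequality gives
\[
\E[w(y+Z^\theta_\delta)]\le\E|Z'|+\big(w(y)^2+\E[|Z''|^2]\big)^{1/2}
\le(1+C\delta)w(y).\qedhere
\]
\end{proof}

Let $\e\in(0,1]$, and let $\phi$ be a smooth probability density supported in
$\{|x|\le\e\}$. Let $K\ge2$ be an integer, $\delta=T/K$ and $t_k=k\delta$.
For $0\le k<K$, we define a probability measure on $\Theta$ by
\[
m_k(dt,dx)=\delta^{-1}\ind_{(t_k,t_{k+1}]}(t)\,f_t(dx)\,dt
\]
and, always writing $\theta=(t,x)$, two probability densities on $\R^d$ by
\[
g_k(y)=\int_\Theta\phi(y-x)\,m_k(d\theta),\qquad
p_k(y)=\int_\Theta\E[\phi(y-x-Z^\theta_\delta)]\,m_k(d\theta).
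\]
These are the mollified laws before and after one Euler step. The PDE tells us
that $p_k$ is close to $g_{k+1}$.

\begin{lem}\label{cons}
For $\phi$ and $R>0$ fixed,
$\displaystyle\Delta_{R,K}:=\sum_{k=0}^{K-2}\int_{|y|\le R}|p_k(y)-g_{k+1}(y)|\,dy$
tends to $0$ as $K\to\infty$.
\end{lem}

\begin{proof}
Put $\varphi_y=\phi(y-\cdot)$ and $u_y(t)=\int\varphi_y\,df_t$. By definition,
\begin{align*}
p_k(y)-g_k(y)&=\int_{t_k}^{t_{k+1}}\!\!\int\ca A^\delta\varphi_y(t,x)\,f_t(dx)\,dt,\\
g_{k+1}(y)-g_k(y)&=\int_{t_k}^{t_{k+1}}\frac{u_y(t+\delta)-u_y(t)}\delta\,dt.
\end{align*}
Therefore
\[
\Delta_{R,K}\le\int_{|y|\le R}\int_0^{T-\delta}
\Big|\int\ca A^\delta\varphi_y(t,x)\,f_t(dx)
-\frac{u_y(t+\delta)-u_y(t)}\delta\Big|\,dt\,dy .
\]
By Lemma \ref{step}-(i) and \eqref{weak}, the two terms inside the absolute value
are bounded by $C_{R,\phi}$ and, for each $y$ and a.e.\ $t$, both tend to
$u_y'(t)=\int\ca A\varphi_y(t,x)f_t(dx)$. We conclude by dominated convergence.
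\end{proof}

\section{Study of the Euler scheme}\label{sec:euler}

Let $Q_k(y,d\theta)=\phi(y-x)\,m_k(d\theta)/g_k(y)$ if $g_k(y)>0$, and let
$Q_k(y,\cdot)$ be the Dirac mass at $(t_k,y)$ otherwise. This probability measure
is carried by $[t_k,t_{k+1}]\times\{x:|x-y|\le\e\}$, and
\begin{equation}\label{bayes}
g_k(y)\,dy\;Q_k(y,d\theta)=m_k(d\theta)\;\phi(y-x)\,dy .
\end{equation}
The scheme is as follows, each draw using a new uniform variable. Draw $Y_0$ with
density $g_0$. Then, for $k=0,\dots,K-1$, draw $\theta_k$ with law
$Q_k(Y_{t_k},\cdot)$ and set
\[
\bar\theta_s=\theta_k\quad\text{and}\quad
Y_s=Y_{t_k}+Z^{\theta_k}_s-Z^{\theta_k}_{t_k}\qquad\text{for }s\in(t_k,t_{k+1}].
\]
Thus $\bar\theta$ is $(\ca G_t)$-predictable and $Y_t=Y_0+I_t(c(\bar\theta))$.

\begin{prop}\label{tv}
(i) We have $\PP(\max_{k\le K}|Y_{t_k}|>R)\le\gamma(R)$, for a function $\gamma$
which does not depend on $\e,\phi,K$ and vanishes at infinity.

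(ii) For $\phi$ fixed, $\max_{k<K}d_{TV}(\ca L(\theta_k),m_k)\to0$ as $K\to\infty$.
\end{prop}

\begin{proof}
The sequence $(Y_{t_k})_k$ is a Markov chain with transitions
$P_kF(y)=\int Q_k(y,d\theta)\E[F(y+Z^\theta_\delta)]$.

(i) By Lemma \ref{step}-(ii), $(1+C\delta)^{-k}w(Y_{t_k})$ is, conditionally on
$Y_0$, a nonnegative supermartingale in the filtration of the chain. The maximal
inequality gives
\[
\PP\Big(\max_{k\le K}|Y_{t_k}|>R\Big)\le\E\Big[1\wedge\frac{e^{CT}w(Y_0)}R\Big]
\le\sup_{t\in[0,T]}\int\Big(1\wedge\frac{e^{CT}(2+|x|)}R\Big)f_t(dx)=:\gamma(R),
\]
and $\gamma$ vanishes at infinity by Remark \ref{cont}.

(ii) Below, $F:\R^d\to[0,1]$ is any measurable function. By \eqref{bayes} and a
translation in $y$, the kernel $P_k$ sends $g_k$ to $p_k$:
\begin{equation}\label{key}
\int g_k\,P_kF\,dy
=\int_\Theta\E\Big[\int\phi(y-x)F(y+Z^\theta_\delta)\,dy\Big]m_k(d\theta)
=\int p_k\,F\,dy .
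\end{equation}
Fix $R$, and put $\Omega_k=\{\max_{j\le k}|Y_{t_j}|\le R\}$ and
$e_k=\sum_{j<k}\int_{|y|\le R}|p_j-g_{j+1}|\,dy$. We claim that for all $k<K$
and all $F$,
\[
\E[\ind_{\Omega_k}F(Y_{t_k})]\le\int g_k\,F\,dy+e_k .
\]
This is clear for $k=0$. If it holds for some $k\le K-2$, we apply it to $P_kF_R$,
where $F_R(y)=F(y)\ind_{\{|y|\le R\}}$, and find by \eqref{key} that
\[
\E[\ind_{\Omega_{k+1}}F(Y_{t_{k+1}})]=\E[\ind_{\Omega_k}P_kF_R(Y_{t_k})]
\le\int p_k\,F_R\,dy+e_k\le\int g_{k+1}\,F\,dy+e_{k+1}.
\]
The claim follows. Given a measurable $\Phi:\Theta\to[0,1]$, we use it with
$F=Q_k\Phi$. By (i) and \eqref{bayes},
\[
\E[\Phi(\theta_k)]=\E[Q_k\Phi(Y_{t_k})]\le\int_\Theta\Phi\,dm_k+\Delta_{R,K}+\gamma(R).
\]
It remains to let $K\to\infty$, using Lemma \ref{cons}, and then $R\to\infty$.
\end{proof}

\begin{lem}\label{tight}
Any sequence of such schemes is tight in $\mathbb D([0,T],\R^d)$. Moreover, there
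is a function $\alpha$, not depending on $\e,\phi,K$, with
$\lim_{r\to0}\alpha(r)=\alpha(0)=0$, such that
\begin{equation}\label{close}
\E\big[1\wedge|\bar\theta_s-(u,Y_u)|\big]\le\e+\alpha(\delta)+\alpha(r)
\qquad\text{for all } s\in(0,T],\ u\in[0,s] \text{ with } s-u\le r.
\end{equation}
\end{lem}

\begin{proof}
Outside an event of probability at most $\gamma(R)$, we have $|Y_0|\le R$ and
$c(\bar\theta)=c_R(\bar\theta)$ on $(0,T]$. Hence \eqref{doob} gives
$\PP(\sup_{[0,T]}|Y_t|>R+L)\le\gamma(R)+C_R/L$ for all $R,L>0$. For stopping times
$S\le S'\le(S+r)\wedge T$, using \eqref{doob} with
$H=\ind_{(S,S']}c_R(\bar\theta)$, we also get
\[
\E[1\wedge|Y_{S'}-Y_S|]\le\beta(r):=\inf_{R>0}\big[\gamma(R)+C_R(r+\sqrt r)\big],
\]
and $\lim_{r\to0}\beta(r)=\beta(0)=0$. So (A) applies. Finally, \eqref{close} holds
with $\alpha(r)=r+\beta(r)$, because
$|\bar\theta_s-(u,Y_u)|\le\delta+r+\e+|Y_s-Y_{t_k}|+|Y_s-Y_u|$ for
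$s\in(t_k,t_{k+1}]$.
\end{proof}

\section{Conclusion}\label{sec:conc}

Let $m(dt,dx)=f_t(dx)\,dt$, so that $m=\delta\sum_km_k$. We need a routine
approximation.

\begin{lem}\label{approx}
For all $R,\eta>0$, there is a finite sum
$\tilde c(\theta)=\sum_i\psi_i(\theta)v_i$, with $v_i\in V$ and
$\psi_i:\Theta\to\R$ bounded and Lipschitz, such that
\[
\int_\Theta|c_R-\tilde c|\,dm
+2\Big(\int_\Theta|c_R^\sigma-\tilde c^\sigma|^2dm\Big)^{1/2}\le\eta .
\]
\end{lem}

\begin{proof}
As $m$ is finite, bounded Lipschitz functions are dense in $L^2(m)$ and in
$L^1(m)$. This settles the first two components. The third one lies in
$L^1(m\otimes\mu)$, where the functions $\ind_A(\theta)\ind_{A'}(z)$ with
$\mu(A')<\infty$ span a dense subspace. We then approximate each $\ind_A$ in
$L^1(m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For each $n\ge1$, take $\e=1/n$ and a corresponding $\phi$. Then take $K$ so large
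that $\delta$ and the maximum in Proposition \ref{tv}-(ii) are at most $1/n$. Call
$(Y^n,\bar\theta^n)$ the resulting scheme. By Lemma \ref{tight}, we may apply (P).
This gives a c\`adl\`ag process $X$ and a subsequence, along which all limits in
$n$ are taken.

Let $D$ consist of $0$, $T$ and the times at which $X$ is a.s.\ continuous. The set
$[0,T]\setminus D$ is at most countable, see \cite[Section 13]{Bi}, and for
$s_0,\dots,s_q\in D$ and any random vector $U$ on $\Omega$,
\begin{equation}\label{stable}
(U,Y^n_{s_0},\dots,Y^n_{s_q})\longrightarrow(U,X_{s_0},\dots,X_{s_q})
\quad\text{in law.}
\end{equation}

\emph{Step 1: the marginals.} Let $s\in(0,T]$. The law of the space component of
$\bar\theta^n_s$ is within $1/n$, in total variation, of an average of measures
$f_u$ with $|u-s|\le1/n$. It thus tends weakly to $f_s$, by Remark \ref{cont}. So
does $\ca L(Y^n_s)$, by \eqref{close} with $u=s$ and $r=0$. Hence $\ca L(X_s)=f_s$
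for $s\in D\setminus\{0\}$, and then for all $s\in[0,T]$ by right-continuity, since
$T\in D$.

\emph{Step 2: the filtration.} Put $\ca F^0_t=\ca G_t\vee\sigma(X_s,s\le t)$, and
let $\ca H_t$ be generated by the increments of $B$ and $N$ after time $t$. Each
$Y^n$ is $(\ca G_t)$-adapted, $\ca G_t$ is independent of $\ca H_t$, and
independence is preserved by convergence in law. So \eqref{stable} shows that
$\ca F^0_t$ is independent of $\ca H_t$ when $t\in D$. For any $t<T$, it follows
that $\ca F^0_{t+}$ is independent of $\ca H_{t'}$ for all $t'\in D\cap(t,T]$,
hence of $\ca H_t$. Thus $B$ and $N$, which are independent, remain a Brownian
motion and a Poisson measure for the usual augmentation $(\ca F_t)$ of $(\ca F^0_t)$.

\emph{Step 3: the equation.} Set $Y^\infty=X$ and
$\bar\theta^\infty_s=(s,X_{s-})$. Fix $t\in D$ and define, for $n\le\infty$,
\[
W^n=Y^n_t-Y^n_0-I_t(c(\bar\theta^n)).
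\]
We know that $W^n=0$ for finite $n$. By right-continuity in $t$, it suffices to
prove that $W^\infty=0$ a.s.

Fix $R,\eta,r>0$, and take $\tilde c$ from Lemma \ref{approx}. Choose points
$0=s_0<\dots<s_q=T$ of $D$, including $t$, with mesh at most $r$. Put
$\hat\theta^n_s=(s_j,Y^n_{s_j})$ for $s\in(s_j,s_{j+1}]$, and
\[
\Gamma^n=Y^n_t-Y^n_0-I_t(\tilde c(\hat\theta^n))
=Y^n_t-Y^n_0-\sum_{j:\,s_j<t}\sum_i\psi_i(s_j,Y^n_{s_j})
\big[I_{s_{j+1}}(v_i)-I_{s_j}(v_i)\big].
\]
By \eqref{stable} with $U=(I_{s_j}(v_i))_{i,j}$, $\Gamma^n$ tends to
$\Gamma^\infty$ in law. Let $J^n_1$ be the probability that $\bar\theta^n$ leaves
$[0,T]\times\{|x|\le R+1\}$. By \eqref{doob} and the locality of stochastic
integrals, we have for all $n\le\infty$
\begin{gather*}
\E[1\wedge|W^n-\Gamma^n|]\le J^n_1+J^n_2+J^n_3,\\
\text{where}\quad J^n_2=\|(c_R-\tilde c)(\bar\theta^n)\|\quad\text{and}\quad
J^n_3=\|\tilde c(\bar\theta^n)-\tilde c(\hat\theta^n)\|.
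\end{gather*}

First, $J^n_1\le\gamma(R)$ for finite $n$, while
$J_1^\infty\le\PP(\sup_{[0,T]}|X_s|>R)$.

Next, for every bounded \emph{measurable} $\Phi$ on $\Theta$,
\[
\lim_n\E\int_0^T\Phi(\bar\theta^n_s)\,ds=\int_\Theta\Phi\,dm
=\E\int_0^T\Phi(\bar\theta^\infty_s)\,ds,
\]
by our choice of $K$ and by Step 1. Taking $\Phi=|c_R-\tilde c|$ and
$\Phi=|c_R^\sigma-\tilde c^\sigma|^2$, we get $\lim_nJ^n_2=J^\infty_2\le\eta$.

Finally, since $\tilde c$ is bounded and Lipschitz,
$J^n_3\le C_{\tilde c}(\int_0^T\E[1\wedge|\bar\theta^n_s-\hat\theta^n_s|]ds)^{1/2}$.
Thus $\limsup_nJ^n_3\le C_{\tilde c}\sqrt{\alpha(r)}$ by \eqref{close}. Also,
$J^\infty_3\to0$ as $r\to0$, because $\hat\theta^\infty_s\to(s,X_{s-})$ for all
$s\in(0,T]$.

Since $\E[1\wedge|\Gamma^\infty|]=\lim_n\E[1\wedge|W^n-\Gamma^n|]$, these bounds give
\[
\E[1\wedge|W^\infty|]\le\PP\Big(\sup_{[0,T]}|X_s|>R\Big)+\gamma(R)+2\eta
+J^\infty_3+C_{\tilde c}\sqrt{\alpha(r)} .
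\]
Letting $r\to0$, then $\eta\to0$ and then $R\to\infty$, we obtain $W^\infty=0$ a.s.
\end{proof}

\end{document}
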